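# Decidable non-regular dynamic logics over one letter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathsf{PDL}+a^L$ be propositional dynamic logic with one additional program, which repeats the atomic program $a$ a number of times belonging to $L\subseteq\mathbb N$. Decidable non-regular extensions of $\mathsf{PDL}$ over two letters have been known since the 1980s. We show that they also exist over one letter: $\mathsf{PDL}+a^L$ is decidable whenever the complement of $L$ is automatic and satisfies a chain condition. This covers the complements of the powers of two and of the Fibonacci numbers, although these two sets themselves give undecidable logics. One can read $a^L$ as a selection of stages of an iterated substitution, and the proof summarizes those stages by boundedly many numbers. We also show that every Turing degree is the degree of some non-regular $\mathsf{PDL}+a^L$, and that neither hypothesis of the decidability theorem can be dropped.

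**Keywords:** propositional dynamic logic, non-regular programs, iterated substitutions, automatic sets, satisfiability problem

## 1. Counting the steps of a single program

Some specifications allow an event only after certain numbers of steps. Propositional dynamic logic $\mathsf{PDL}$ [2] can express this when those numbers form a regular, that is, ultimately periodic, set. For an arbitrary set $L$ one adds a program $a^L$, meaning "do $a$ exactly $n$ times, for some $n\in L$". This article settles the following question:

*Is there a non-regular set $L$ for which $\mathsf{PDL}+a^L$ is decidable?*

The answer is yes. Two examples show what is difficult and what can be exploited. In both, $L$ is the set of numbers that are **not** powers of two.

**Scenario 1: exponential back-off.** A device may send only $1,2,4,8,\dots$ ticks after a trigger, and it must keep sending. With $a$ for a tick, the specification is
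$$[a^L]\neg\mathit{send}\ \land\ [a^*]\langle a;a^*\rangle\mathit{send}.$$
This formula has only infinite models, so filtration cannot decide the logic.

**Scenario 2: a second trigger.** Suppose that another trigger arrives six ticks after the first:
$$[a^L]\neg\mathit{send}\ \land\ [a^6;a^L]\neg\mathit{send}.$$
From tick $6$ on, sending is allowed only at tick $8$, since $8-2$ is the only way to write $6$ as a difference of powers of two. A later trigger either leaves this moment available or removes it. So the constraint on the future tightens only a bounded number of times, however many triggers occur.

Iterated substitutions give a convenient view of both scenarios. After $n$ rounds of the substitution $q:=\langle a\rangle q$, the letter $q$ holds exactly at the worlds that have an $a$-path of length $n$ to an original $q$-world. Each world thus has a set of *stages* at which $q$ holds there, and $\langle a^L\rangle q$ says that this set meets $L$. We extract from the set of stages a summary which, like the constraint in Scenario 2, changes only boundedly often along a path.

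**Related work.** Our results relate to four lines of research.

*Iterated substitutions.* Tu, Ghosh, Liu and Li [1] study a modal logic of iterated substitutions, whose language is due to van Benthem. They translate the Kleene star into an iterated substitution. They also use the individual stages of $q:=\Diamond q$ to compare depths on different branches, and obtain undecidability by building a chain of configurations. Our decision procedure can also be described in terms of these stages. Section 5.2 resembles their chain pattern in outline. Programs of the form $a^L$ are not considered in [1].

*Non-regular programs over several letters.* Harel, Pnueli and Stavi [3] proved that adding $\{a^nba^n\}$ makes $\mathsf{PDL}$ highly undecidable, whereas Koren and Pnueli [4] proved that adding $\{a^nb^n\}$ does not. The decidable region was enlarged in [5], then to visibly pushdown programs [6], and beyond [7]; see [8] for a recent account. The non-regular examples in these works use at least two letters. Over one letter, every context-free language is regular.

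*Programs over one letter.* A recursive set giving a highly undecidable logic was constructed in [3]. Harel and Paterson [9] proved undecidability for the powers of two, and Harel and Singerman [10] for Fibonacci-like sequences. The textbook of Harel, Kozen and Tiuryn [11, Ch. 9] reports a decidability result for a restricted version of the extension by the squares, and suggests the unrestricted version as a decidable candidate. It establishes no decidable non-regular case, and we know of none in the later literature. Our examples are of a different kind, and nothing below depends on the status of the squares.

*Tools.* Our procedure is a form of Pratt's elimination of types [12], carried out on an infinite set. Lemma 3.2 is a version with parameters of an argument familiar from automatic and morphic words [13, 14]. Our chain condition is a uniform version of the one defining equations in model theory [15].

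The article is organized as follows.

- Section 2 introduces stages and the chain condition, called *finite height*.
- Section 3 proves a closure property of automatic relations.
- Section 4 proves the main result, Theorem 4.1, and applies it to concrete sets.
- Section 5 shows that all Turing degrees occur and that both hypotheses of Theorem 4.1 are needed.
- Section 6 concludes.

## 2. One-letter programs as iterated substitutions

Throughout, $L\subseteq\mathbb N$ and $S:=\mathbb N\setminus L$.

**Definition 2.1 (The logic $\mathsf{PDL}+a^L$).** Formulas and programs are given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\land\varphi\mid\langle\pi\rangle\varphi,\qquad \pi::=a\mid b\mid a^L\mid\varphi?\mid\pi;\pi\mid\pi\cup\pi\mid\pi^*,$$
where $b$ ranges over the atomic programs other than $a$. Models are arbitrary Kripke models. The semantics is that of $\mathsf{PDL}$, with $R_{a^L}:=\bigcup_{n\in L}(R_a)^n$. As usual, $[\pi]:=\neg\langle\pi\rangle\neg$.

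There is no restriction on where $a^L$ occurs. In particular, it may occur under stars and inside tests.

**Definition 2.2 (Stages).** For a world $w$ and a set $X$ of worlds, $\mathsf{St}(w,X)$ is the set of $m$ such that some $a$-path of length $m$ leads from $w$ into $X$.

If $X$ is the truth set of $q$, these are the $m$ for which $w$ satisfies $\langle(q:=\langle a\rangle q)^m\rangle q$, in the notation of [1]. For $y\in\mathbb N$, put
$$D_y:=\{t\in\mathbb N: y-t\in S\}.$$
If $w$ is visited at time $n$, we summarize its stages by the set
$$\bigcap_{m\in\mathsf{St}(w,X)}D_{n+m}.$$
This set contains $n$ exactly when no $a^L$-step leads from $w$ into $X$. It can only grow as we move along an $a$-path. The next condition bounds how often it grows.

**Definition 2.3 (Height).** Let $\mathcal D$ be the family of all intersections of sets $D_y$, including the empty intersection $\mathbb N$. The *height* of $S$ is the supremum of the numbers $\ell$ for which $\mathcal D$ contains a chain $E_0\subsetneq E_1\subsetneq\dots\subsetneq E_\ell$.

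If the height is $d<\infty$, every member of $\mathcal D$ is an intersection of at most $d$ sets $D_y$. Indeed, starting from $\mathbb N$, we can intersect with one set at a time so that each step is a strict decrease.

**Lemma 2.4.** *Let $t_1,\dots,t_\ell$ and $y_1,\dots,y_\ell$ be natural numbers such that $t_i\notin D_{y_i}$ for all $i$, and $t_i\in D_{y_j}$ whenever $i<j$. Then the height of $S$ is at least $\ell$.*

*Proof.* For $1\le i\le\ell+1$, put $E_i:=\bigcap_{i\le j\le\ell}D_{y_j}$. Then $E_i\subseteq E_{i+1}$ and $t_i\in E_{i+1}\setminus E_i$. ∎

Call $S$ *lacunary* if there is $\lambda>1$ such that $v\ge\lambda u$ for all $u<v$ in $S$.

**Proposition 2.5.** *Every lacunary set has finite height.*

*Proof.* If $e=v-u>0$ with $u,v\in S$, then $e\le v\le e\lambda/(\lambda-1)$. This interval contains at most $c$ elements of $S$, for some $c$ depending only on $\lambda$. So $e$ has at most $c$ representations as a difference, and hence $|D_y\cap D_{y'}|\le c$ for $y\ne y'$.

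It follows that a member of $\mathcal D$ with more than $c$ elements is either $\mathbb N$ or some $D_y$, and that two different such sets $D_y$ are incomparable. A chain therefore has at most $c+3$ members. ∎

**Proposition 2.6.** *If $S$ is infinite and has finite height, then $L$ is not regular and $\mathsf{PDL}+a^L$ lacks the finite model property.*

*Proof.* We first show that $S$ contains no infinite arithmetic progression. Suppose that $r+m\mathbb N\subseteq S$ with $m>0$. Passing to a multiple of $m$, assume $m>r$. Put $t_i:=m(i+1)$ and $y_j:=r+mj$. Then $y_j-t_i$ is negative for $i=j$ and belongs to $S$ for $i<j$. By Lemma 2.4, the height is infinite, a contradiction.

An infinite regular set contains such a progression, so neither $S$ nor $L$ is regular.

The formula of Scenario 1 holds at $0$ in $(\mathbb N,\mathrm{succ})$ when $\mathit{send}$ is true exactly on $S$. In a finite model of the formula, some reachable $\mathit{send}$-world would lie on an $a$-cycle. This would put an infinite progression inside $S$. ∎

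## 3. Automatic relations and monadic properties of the line

We use the following theorems of Büchi and McNaughton [16, 17]. Formulas of monadic second-order logic (MSO) over $(\mathbb N,<)$, Büchi automata and deterministic Muller automata define the same sets of infinite words, with effective translations. Moreover, the MSO theory of $(\mathbb N,<)$ is decidable. For $A\subseteq\mathbb N$, we write $\mathrm{MTh}(A)$ for the MSO theory of $(\mathbb N,<,A)$.

Fix a numeration system. It may be base $k\ge2$, or the Zeckendorf system, which has weights $1,2,3,5,8,\dots$ and $k=2$ digits. A number is written as an infinite sequence of digits from $\{0,\dots,k-1\}$, least significant first. We need only four facts:

- The *admissible* sequences, those representing numbers, form an MSO-definable set.
- Numbers are ordered lexicographically, starting from the most significant digit.
- Every position is the position of the leading digit of some number.
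- Addition is MSO-definable on digit sequences. See [18] for base $k$ and [19] for the Zeckendorf system.

**Definition 3.1 (Automatic relations).** A relation on $\mathbb N$ is *$A$-automatic* if some MSO formula defines, in $(\mathbb N,<,A)$, the digit sequences of its tuples. Such a formula is a *presentation* of the relation. *Automatic* means $\emptyset$-automatic.

A presentation can be computed for any relation that is first-order definable from addition and presented relations. First-order sentences about such relations are decidable with oracle $\mathrm{MTh}(A)$.

We also need to quantify over *sets of numbers*. The next lemma allows this when the only relations visible to the set quantifiers are the order and unary predicates with parameters.

**Lemma 3.2.** *Let $P_1,\dots,P_r\subseteq\mathbb N\times\mathbb N^m$ be $A$-automatic, and let $\theta$ be an MSO sentence about an order with $r$ unary predicates. Then*
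$$\{\bar z\in\mathbb N^m:(\mathbb N,<,P_1(\cdot,\bar z),\dots,P_r(\cdot,\bar z))\models\theta\}$$
*is $A$-automatic, and a presentation of it can be computed.*

*Proof.* Let $w_{\bar z}$ be the infinite word whose $n$-th letter lists the truth values of the $P_i(n,\bar z)$. Take a deterministic Muller automaton for $\theta$. For a finite word $u$, let $h(u)$ record, for each starting state, the state reached on $u$ and the set of states entered on the way. Then $h$ is a morphism into a finite monoid $M$. For non-empty words $u_0,u_1,\dots$, acceptance of $u_0u_1\cdots$ is an MSO-definable property of the sequence $h(u_0),h(u_1),\dots$. So it suffices to cut $w_{\bar z}$ into factors whose images are MSO-definable from $A$ and the digits of $\bar z$.

Consider infinite words with $j$-th letter $(x_j,\bar z_j,A(j))$. Here $x_j$ is a digit, and $\bar z_j$ is the tuple of $j$-th digits of $\bar z$. Take Büchi automata over this alphabet for the presentations of the $P_i$ and for admissibility of the first track.

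The *profile* of an infinite word is the set of states of these automata from which it is accepted. There are finitely many profiles, and having a given profile is MSO-definable. If $v$ has profile $q$, then the profile of $\sigma v$ depends only on the letter $\sigma$ and on $q$. Call it $\gamma(\sigma,q)$.

The profile of the whole word determines whether its first track represents a number $n$ and, if it does, the letter $w_{\bar z}(n)$. For such a profile $q$, let $f_0(q)$ be the $h$-image of that letter. For other profiles let $f_0(q):=1$. Define
$$f_{j+1}(q):=\prod_{x=0}^{k-1}f_j\big(\gamma((x,\bar z_j,A(j)),q)\big),$$
with the factors in increasing order of $x$.

Fix the digits of the first track from position $j$ upwards, and let $q$ be the profile of the suffix starting at $j$. The numbers with these upper digits form an interval, possibly empty. By induction on $j$, $f_j(q)$ is the image of the factor of $w_{\bar z}$ indexed by this interval.

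Let $q_j$ be the profile of the suffix starting at $j$ when the first track is all zeros. The first letter of $w_{\bar z}$ has image $f_0(q_0)$. The factor indexed by the numbers whose leading digit is in position $j$ is non-empty and has image
$$\prod_{x=1}^{k-1}f_j\big(\gamma((x,\bar z_j,A(j)),q_{j+1})\big).$$
The sequence $(q_j)$ is MSO-definable. So is $(f_j)$, because it is given by a recursion on the finite set of maps from profiles to $M$. Hence the sequence of images is MSO-definable. ∎

The lemma also applies when $\theta$ has free individual variables: treat each one as an additional parameter $z$ with the predicate $n=z$.

## 4. A decision procedure for finite height

**Theorem 4.1 (Decidability).** *Let $S$ be an $A$-automatic set of finite height, and let $L=\mathbb N\setminus S$. Then satisfiability for $\mathsf{PDL}+a^L$ is decidable with oracle $\mathrm{MTh}(A)$. In particular, it is decidable if $S$ is automatic.*

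We prove this in Sections 4.1–4.4. We describe an infinite set of candidate worlds and repeatedly discard those whose requirements cannot be met. The main point is that finitely many rounds suffice.

Fix an input formula $\varphi$, and let $d$ be the height of $S$. The subformulas of $\varphi$ include those occurring in tests.

### 4.1. Programs as automata

For each subformula $\langle\pi\rangle\psi$, regard $\pi$ as a regular expression whose letters are the atomic programs, $a^L$, and its outermost tests. Choose an equivalent finite automaton with one initial state and no $\varepsilon$-transitions. Let $Q$ be the disjoint union of the state sets. For a state $s$ of the automaton for $\langle\pi\rangle\psi$, put $\psi_s:=\psi$. A transition labelled by an atomic program $b\neq a$ is a *reset*.

A *run* in a model is a finite sequence $(w_0,s_0),\dots,(w_r,s_r)$ in which each step uses a transition $(s_i,\alpha,s_{i+1})$ with $(w_i,w_{i+1})\in R_\alpha$. It is *successful* if $s_r$ is final and $\psi_{s_r}$ holds at $w_r$. A state $s$ is *true at $w$* if a successful run starts at $(w,s)$. Thus $\langle\pi\rangle\psi$ holds exactly where the initial state of its automaton is true.

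**Lemma 4.2.** *The automata can be modified, preserving the last property, so that every cycle containing an $a^L$-transition also contains a reset.*

*Proof.* Among the successful runs from a given pair, take one with the fewest $a^L$-steps. Consider a stretch of it without resets. Once we choose witnessing paths for its $a^L$-steps, the stretch moves along a single $a$-path.

Suppose that it uses the transition $(s,a^L,s')$ exactly $\ell$ times, the $i$-th time from position $t_i$ to position $y_i$ of this path. Then $y_i-t_i\in L$, so $t_i\notin D_{y_i}$. For $i<j$ we have $y_j\ge t_i$ and $y_j-t_i\notin L$. Otherwise the run could jump from $t_i$ straight to $y_j$ and save an $a^L$-step. Hence $t_i\in D_{y_j}$, and Lemma 2.4 gives $\ell\le d$.

So if the automaton has $e$ transitions labelled $a^L$, we need only runs with at most $de$ such steps in each stretch without resets. Add to the states a counter with values $0,\dots,de$, initially $0$. It is increased by $a^L$-transitions, set to $0$ by resets, and left unchanged otherwise. ∎

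From now on we use the modified automata. In particular, *a sequence of consecutive transitions without resets uses each $a^L$-transition at most once.*

### 4.2. Types, phases and nodes

**Definition 4.3 (Types).** A *type* is a set $H$ of subformulas of $\varphi$ and states from $Q$ such that:

- for subformulas, $\neg\chi\in H$ iff $\chi\notin H$, and $\chi\land\chi'\in H$ iff $\chi,\chi'\in H$;
- a subformula $\langle\pi\rangle\psi$ is in $H$ iff the initial state of its automaton is in $H$;
- if $s$ is final and $\psi_s\in H$, then $s\in H$;
- if $(s,\chi?,s')$ is a transition and $\chi,s'\in H$, then $s\in H$.

For an atomic program $\alpha$, write $H\to_\alpha H'$ if, for every transition $(s,\alpha,s')$, $s'\in H'$ implies $s\in H$. Let $K$ be the number of types.

A *phase* is a map $T:Q\to\mathcal D$. It will hold the summaries of the stages of all states. Write $T\le T'$ if $T(s)\subseteq T'(s)$ for all $s$. The *depth* of $T$ is the largest $r$ for which there is a chain $T=T_0<\dots<T_r$. It is at most $d|Q|$.

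**Definition 4.4 (Nodes).** A *node* is a triple $c=(n,H,T)$, consisting of a *level* $n\in\mathbb N$, a type $H$ and a phase $T$, such that:

- **(N1)** if $s\in H$, then $T(s)\subseteq D_n$;
- **(N2)** if $(s,a^L,s')$ is a transition and $n\notin T(s')$, then $s\in H$.

There is an *$a$-edge* from $(n,H,T)$ to the node $(n+1,H',T')$ if $H\to_aH'$ and $T\le T'$. For $b\neq a$, there is a *$b$-edge* from $(n,H,T)$ to the node $(0,H',T')$ if $H\to_bH'$.

Let $Z$ be a set of nodes. *$Z$-runs* are defined like runs, using only nodes of $Z$ and the edges between them. An $a^L$-step follows an $a$-path inside $Z$ whose length is in $L$. Tests and the success condition are evaluated by membership in types.

For $c=(n,H,T)\in Z$, put
$$T_Z(c,s):=\bigcap\{D_m:\text{some }a\text{-path in }Z\text{ leads from }c\text{ to a node }(m,H',T')\text{ with }s\in H'\}.$$
Paths of length $0$ are allowed. Phases increase along $a$-edges, so (N1) gives $T(s)\subseteq T_Z(c,s)$.

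**Definition 4.5 (Good nodes).** A node $c=(n,H,T)\in Z$ is *exact in $Z$* if $T(s)=T_Z(c,s)$ for all $s\in Q$. It is *fulfilled in $Z$* if a successful $Z$-run starts at $(c,s)$ for every state $s\in H$. It is *good in $Z$* if it is both exact and fulfilled.

Both properties persist when $Z$ is enlarged.

**Lemma 4.6.**

1. *If a successful $Z$-run starts at $(c,s)$, then $s$ belongs to the type of $c$.*
2. *Suppose that $Z\ne\emptyset$ and that all its nodes are fulfilled in $Z$. Make $Z$ a model, with the edges as relations and the valuation given by the types. Then a subformula of $\varphi$ holds at a node iff it belongs to the type of that node.*

*Proof.* (1). We use induction on the length of the run. The empty run, tests and atomic steps are covered by Definition 4.3.

Suppose that the first step uses $(s,a^L,s')$ and leads from $(n,H,T)$ to $(m,H',T')$. By the induction hypothesis, $s'\in H'$. Hence $T(s')\subseteq T'(s')\subseteq D_m$. Since $m-n\in L$, we have $n\notin D_m$, so (N2) gives $s\in H$.

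(2). We use induction on subformulas. The atomic and Boolean cases are immediate. For $\langle\pi\rangle\psi$, the induction hypothesis applies to $\psi$ and to the tests of $\pi$. So the successful runs of its automaton in the model are exactly its successful $Z$-runs. One direction now follows from (1), and the other from fulfilment. ∎

### 4.3. Elimination and its convergence

Discarding only the nodes that are not good could take infinitely many rounds, because a failure may propagate backwards by one level per round. We therefore remove all local failures at once in each round.

Let $\mathcal R(Z)$ be the set of types of the level-$0$ nodes in $Z$.

**Definition 4.7 (Support).** Let $\mathcal R$ be a set of types. A node $c=(n,H,T)\in Y$ is *$\mathcal R$-supported in $Y$* if the following two conditions hold.

**(S1)** From each state $s\in H$, test transitions whose formulas lie in $H$ lead to a state $s_1$ (possibly $s$ itself) with one of these properties:

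- (i) $s_1$ is final and $\psi_{s_1}\in H$;
- (ii) there are a reset $(s_1,b,s_2)$ and a type $H'\in\mathcal R$ with $H\to_bH'$ and $s_2\in H'$;
- (iii) there are a transition $(s_1,a,s_2)$ and an $a$-successor of $c$ in $Y$ whose type contains $s_2$;
- (iv) there is a transition $(s_1,a^L,s_2)$ with $n\notin T(s_2)$.

**(S2)** For each $s\in Q$,
$$T(s)=E\cap\bigcap\{T'(s):T'\text{ is the phase of an }a\text{-successor of }c\text{ in }Y\},$$
where $E=D_n$ if $s\in H$, and $E=\mathbb N$ otherwise.

The right-hand side of (S2) always includes $T(s)$, and it shrinks as $Y$ grows. So support persists when $Y$ or $\mathcal R$ is enlarged. Consequently, every $Z$ has a largest subset $Y$ all of whose nodes are $\mathcal R(Z)$-supported in $Y$. Call it $\mathrm{core}(Z)$, and put
$$\Phi(Z):=\{c\in\mathrm{core}(Z):c\text{ is good in }\mathrm{core}(Z)\}.$$
Let $Z_0$ be the set of all nodes, and let $Z_{i+1}:=\Phi(Z_i)$.

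**Lemma 4.8.** *If $\varphi$ is satisfiable, then some node whose type contains $\varphi$ belongs to every $Z_i$.*

*Proof.* Take a model in which $\varphi$ holds somewhere. Let $H_w$ consist of the subformulas and states true at the world $w$. Write $\mathsf{St}(w,s)$ for the stages of $w$ with respect to the truth set of $s$. Put
$$T_{w,n}(s):=\bigcap_{m\in\mathsf{St}(w,s)}D_{n+m},\qquad c(w,n):=(n,H_w,T_{w,n}).$$
Observe that
$$n\notin T_{w,n}(s)\iff\mathsf{St}(w,s)\cap L\ne\emptyset.\tag{1}$$
This gives (N2). If $s\in H_w$, then $0\in\mathsf{St}(w,s)$, which gives (N1). So $c(w,n)$ is a node. Let $W$ be the set of all these nodes.

If $wR_aw'$, there is an $a$-edge from $c(w,n)$ to $c(w',n+1)$. If $wR_bw'$, there is a $b$-edge from $c(w,n)$ to $c(w',0)$. Paths and runs of the model therefore lift to $W$, so all nodes of $W$ are good in $W$.

They are also $\mathcal R(W)$-supported in $W$. For (S1), take a successful run from $(w,s)$ and inspect its first step that is not a test, using (1) if it is an $a^L$-step. If there is no such step, (i) holds. For (S2), note that $\mathsf{St}(w,s)$ is the union of the sets $1+\mathsf{St}(w',s)$ with $wR_aw'$, together with $0$ if $s$ is true at $w$.

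By persistence, $W\subseteq Z$ implies $W\subseteq\Phi(Z)$. Hence $W\subseteq Z_i$ for all $i$. ∎

The next lemma is the main step. It shows that a failure which survives the local tests forces a whole infinite path to be discarded.

**Lemma 4.9.** *Let $Y=\mathrm{core}(Z)$, and assume $\mathcal R(\Phi(Z))=\mathcal R(Z)$. Let $T$ be a phase such that all nodes of $Y$ with phase $>T$ are good in $Y$. If some node of $Y$ with phase $T$ is not good in $Y$, then $Y$ contains an infinite $a$-path of nodes that have phase $T$ and are not good in $Y$.*

*Proof.* Call a node of $Y$ *bad* if it is not good in $Y$. A bad node reached by an $a$-path from a node of phase $T$ has phase $T$ itself. We distinguish two cases.

(1). Some node $c\in Y$ of phase $T$ is not exact. By their definition, the sets $T_Y(\cdot,s)$ satisfy the recursion in (S2). So if all $a$-successors of $c$ in $Y$ were exact, $c$ would be exact too. Hence $c$ has an inexact $a$-successor in $Y$, which again has phase $T$. Repeating this gives the required path.

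(2). All nodes of $Y$ with phase $T$ are exact. Call a pair $(c,s)$ *unmet* if $c\in Y$ has phase $T$, its type contains $s$, and no successful $Y$-run starts at $(c,s)$. By assumption, there is an unmet pair $(c,s)$. Write $c=(n,H,T)$ and apply (S1).

Option (i) would give a successful run. So would option (ii). Indeed, $H'\in\mathcal R(\Phi(Z))$, so some level-$0$ node of type $H'$ is good in $Y$. That node is a $b$-successor of $c$, and a successful run starts there in state $s_2$.

In option (iii), an $a$-step leads to a node $c'\in Y$ whose type contains $s_2$. In option (iv), exactness gives $n\notin T_Y(c,s_2)$. So some $a$-path in $Y$ leads from $c$ to a node $c'$, of some level $m\ge n$, whose type contains $s_2$ and for which $n\notin D_m$. Then $m-n\in L$, so this path is an $a^L$-step.

In both options, no successful run starts at $(c',s_2)$, since it would extend to one from $(c,s)$. Thus $c'$ is bad, it has phase $T$, and $(c',s_2)$ is unmet.

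Repeating the argument gives an infinite sequence of unmet pairs, joined by transitions without resets. By Lemma 4.2, option (iv) is used only finitely often. From some point on only option (iii) is used, and the nodes of the unmet pairs form the required path. ∎

**Lemma 4.10 (Convergence).** *There is an $i$ with $Z_{i+1}=Z_i$.*

*Proof.* Put $Y_i:=\mathrm{core}(Z_i)$, so that $Z_{i+1}\subseteq Y_i\subseteq Z_i$. There are finitely many types, so $\mathcal R(Z_i)$ equals a fixed set $\mathcal R$ for all $i$ from some $i_0$ on. We consider only $i\ge i_0$.

Write $Z^T$ for the set of nodes of $Z$ with phase $\ge T$. An $a$-path in $Z$ that starts in $Z^T$ stays there. This has two consequences.

(a) $Y_i^T$ is the largest subset of $Z_i^T$ all of whose nodes are $\mathcal R$-supported in that subset.

(b) Whether a node of $Y_i^T$ is good in $Y_i$ depends only on $Y_i^T$ and $\mathcal R$.

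For exactness, (b) is clear. For fulfilment, we claim that a successful $Y_i$-run starts at $(c,s)$ iff some $Y_i$-run from $(c,s)$ without resets either is successful or ends at a pair satisfying (ii). From left to right, cut the run before its first reset and use Lemma 4.6(1). From right to left, use $\mathcal R=\mathcal R(Z_{i+1})$: each type in $\mathcal R$ belongs to a level-$0$ node that is good in $Y_i$.

Say that $T$ is *settled at $i$* if all nodes of $Y_i^T$ are good in $Y_i$. In that case $Z_{i+1}^T=Y_i^T$. Then (a) gives $Y_{i+1}^T=Y_i^T$, and (b) shows that $T$ is settled at $i+1$. So $T$ stays settled, and $Z_j^T=Y_i^T$ for all $j>i$.

We show by induction on $r$ that every phase $T$ of depth $r$ is settled at $i_0+(r+1)K$. Put $j:=i_0+rK$. All phases $>T$ have smaller depth, so they are settled from $j$ on. Consider the *width*
$$\mathrm{wd}_i:=\limsup_{n\to\infty}\,\big|\{H:(n,H,T)\in Z_i\}\big|\ \in\{0,\dots,K\}.$$

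Suppose that $T$ is not settled at some $i\ge j$. Lemma 4.9 gives an infinite $a$-path of phase $T$ in $Z_i\setminus Z_{i+1}$. This path has a node at every sufficiently large level, so $\mathrm{wd}_{i+1}<\mathrm{wd}_i$. This cannot happen for all of $i=j,\dots,j+K$. Hence $T$ is settled at $j+K$.

Depths are at most $d|Q|$, so all phases are settled at $i=i_0+(d|Q|+1)K$. For this $i$ we have $Z_{i+2}=Z_{i+1}$. ∎

### 4.4. Computing the elimination

Code a member of $\mathcal D$ by the lexicographically least tuple $(\ell,y_1,\dots,y_d)$ such that $\ell\le d$ and the member equals $D_{y_1}\cap\dots\cap D_{y_\ell}$. After numbering the types, nodes become tuples of numbers of a fixed length.

The following are first-order definable from $+$ and $S$: being a code, $t\in T(s)$, $T\le T'$, having depth $r$, being a node, and the edge relations. In particular, we can compute a presentation of $Z_0$.

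**Lemma 4.11.** *From a presentation of $Z$, one can compute a presentation of $\Phi(Z)$ with oracle $\mathrm{MTh}(A)$.*

*Proof.* Finitely many oracle queries determine $\mathcal R:=\mathcal R(Z)$. We proceed in three steps.

(1). *The core.* We present $Y:=\mathrm{core}(Z)$ by induction on depth. Suppose that we have presented the set $Y_{<r}$ of its nodes with phases of depth less than $r$. Treat a phase $T$ of depth $r$ as a parameter. The nodes of $Y$ with phase $T$ form the largest set $X\subseteq Z$ of nodes of phase $T$ that are all $\mathcal R$-supported in $X\cup Y_{<r}$.

A candidate for $X$ is given by $K$ sets of levels $X_H\subseteq\mathbb N$, one for each type. If a node has an $a$-successor of the same phase in $X$, then (S2) holds for it automatically. So the requirement on a node $(n,H,T)\in X$ is a computable Boolean combination of statements $n+1\in X_{H'}$ and of the following $A$-automatic properties of $(n,T)$, where $s$ ranges over $Q$:

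- $(n,H,T)\in Z$;
- $n\in T(s)$;
- $(n,H,T)$ has an $a$-successor in $Y_{<r}$ whose type contains $s$;
- (S2) holds for $(n,H,T)$ when only successors in $Y_{<r}$ are counted.

Hence membership in some such $X$ is expressible in MSO over $(\mathbb N,<)$ with these unary predicates. Lemma 3.2 gives a presentation.

(2). *Runs without resets.* Consider the $Y$-runs that stay in one phase $T$ and use only tests and $a$-steps. They are the paths of a graph with finitely many vertices per level, whose edges stay on a level or go to the next one. Reachability in this graph is expressible in MSO from the predicates $(n,H,T)\in Y$. So it is $A$-automatic, with $T$ as a parameter, by Lemma 3.2.

An $a$-path changes phase at most $d|Q|$ times. Composing boundedly many such relations with single edges therefore removes the restriction to one phase. The same argument presents reachability along $a$-paths in $Y$.

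Exactness in $Y$ and single $a^L$-steps in $Y$ are now first-order definable. A run without resets uses each $a^L$-transition at most once. So we can also present the relation that holds between two pairs when a $Y$-run without resets joins them.

(3). *Arbitrary runs.* Let $P$ be the set of pairs $(H,s)$ such that a successful $Y$-run starts in state $s$ at some level-$0$ node of $Y$ with type $H$.

The $b$-edges into level-$0$ nodes depend only on types. Hence a successful $Y$-run starts at $(c,s)$ iff some $Y$-run from $(c,s)$ without resets

- is successful, or
- ends at a pair $((n,H_1,T),s_1)$ for which there are a reset $(s_1,b,s_2)$ and a pair $(H_2,s_2)\in P$ with $H_1\to_bH_2$.

Applied to level-$0$ nodes, this condition defines a monotone operator on a finite set of pairs. By induction on the number of resets, $P$ is its least fixed point. So finitely many oracle queries compute $P$. Once $P$ is known, fulfilment in $Y$ is first-order definable, and hence so is $\Phi(Z)$. ∎

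*Proof of Theorem 4.1.* Using Lemma 4.11, compute presentations of $Z_0,Z_1,\dots$ until the oracle confirms that $Z_{i+1}=Z_i$. This happens by Lemma 4.10. Then ask whether $Z_i$ has a node whose type contains $\varphi$.

If it has none, $\varphi$ is unsatisfiable by Lemma 4.8. Suppose that it has one. Since $\Phi(Z_i)=Z_i$, we have $\mathrm{core}(Z_i)=Z_i$, and all nodes of $Z_i$ are good in $Z_i$. By Lemma 4.6(2), $\varphi$ is satisfiable. ∎

### 4.5. The scenarios revisited

**Corollary 4.12.** *Let $L=\mathbb N\setminus S$, where $S$ is one of the following sets:*

1. *$\{k^n:n\in\mathbb N\}$, for some $k\ge2$;*
2. *$\{f_n:n\in\mathbb N\}$, where $f_0<f_1$ are natural numbers and $f_{n+2}=f_{n+1}+f_n$.*

*Then $L$ is not regular, and $\mathsf{PDL}+a^L$ is decidable.*

*Proof.* The first set is lacunary and automatic in base $k$.

The second set is lacunary because $f_{n+1}\ge\frac32f_n$ for $n\ge2$. If $G_0,G_1,\dots$ are the Zeckendorf weights, then $f_{j+3}=f_0G_j+f_1G_{j+1}$. The set of pairs $(G_j,G_{j+1})$ is automatic in the Zeckendorf system, so $S$ is automatic too.

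Now apply Propositions 2.5 and 2.6 and Theorem 4.1. ∎

This answers the question of Section 1, and the logic of Scenarios 1 and 2 is an instance. In view of [9, 10], replacing a one-letter program by its complement can turn an undecidable logic into a decidable one.

## 5. Degrees of unsolvability and the limits of the theorem

### 5.1. Every Turing degree occurs

Decidability and high undecidability are not the only possibilities.

**Theorem 5.1.** *For every $X\subseteq\mathbb N$ there is a non-regular $L$ such that validity in $\mathsf{PDL}+a^L$ is Turing equivalent to $X$.*

*Proof.* Identify $X$ with its characteristic function. Let $A$ be the set with characteristic word
$$\prod_{j\ge0}1\,0^{(j+1)!\,(1+X(j))},$$
and let $S:=\{2^n:n\in A\}$. This set is infinite, lacunary and $A$-automatic in base $2$. So $L$ is not regular, and validity is decidable with oracle $\mathrm{MTh}(A)$.

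We decide $\mathrm{MTh}(A)$ with oracle $X$ by the contraction method of Elgot and Rabin [20]. Translate a given sentence into a deterministic Muller automaton with $N$ states. From any state, the state reached on $0^m$ and the set of states entered are the same for all positive multiples $m$ of $N!$. We may therefore replace every block with $j\ge N$ by $1\,0^{N!}$. The resulting word is ultimately periodic and is determined by finitely many bits of $X$, so we can decide whether it is accepted.

Conversely, $[a^L]p\to[a^n]p$ is valid iff $n\in L$. For $n\notin L$, a countermodel is a path of length $n$ with $p$ false only at its end. So the validities compute $L$, which computes $A$, which computes $X$. ∎

### 5.2. Neither hypothesis can be dropped

First, "automatic" cannot be weakened to "recursive".

**Proposition 5.2.** *There is a recursive lacunary set $S$ such that $\mathsf{PDL}+a^{\mathbb N\setminus S}$ is undecidable.*

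*Proof.* Let $e_0,e_1,\dots$ be a recursive enumeration of an undecidable set of primes. Put $u_0:=e_0$, and let $u_{i+1}$ be the least power of $e_{i+1}$ exceeding $2u_i$. Then $S:=\{u_i:i\in\mathbb N\}$ is recursive and lacunary.

For a prime $e$, the formula $[a^L]p\to[(a^e)^*]p$ is valid iff $S$ contains no multiple of $e$. This holds iff $e$ is never enumerated. ∎

Second, finite height cannot be replaced by the requirement that $S$ be very sparse.

**Theorem 5.3.** *There is an automatic set $S$, with only $O((\log N)^6)$ elements below $N$, such that satisfiability for $\mathsf{PDL}+a^{\mathbb N\setminus S}$ is $\Sigma^1_1$-hard.*

*Proof.* We use nondeterministic two-counter machines. Their transitions have the form $(s,o,s')$, where $o\in\{1,\dots,6\}$ names an operation. The operations increment, decrement or zero-test one of the two counters. A decrement is enabled only on a positive counter, and a zero test only on a counter equal to zero. It is $\Sigma^1_1$-hard to decide whether a machine has an infinite run from $(s_0,0,0)$ that visits $s_0$ infinitely often [21]. Call such a run *recurring*.

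(1). *The set $S$.* A triple $h=(h_0,h_1,h_2)\in\mathbb N^3$ with $h_1,h_2\ge h_0$ represents the counter values $h_1-h_0$ and $h_2-h_0$. Suppose that $o$ changes the counters by $(\delta_1,\delta_2)$. Write $h\to_oh'$ if $h$ represents values at which $o$ is enabled and
$$h'=h+(2,\,2+\delta_1,\,2+\delta_2).$$
All three coordinates strictly increase in such a step.

For every $h\in\mathbb N^3$, put
$$\#h:=4^{3h_0}+4^{3h_1+1}+4^{3h_2+2}.$$
Let $C$ be the set of these codes, and let $\Delta$ be the set of positive differences of codes. Put $\Delta_o:=\{\#h'-\#h:h\to_oh'\}$ and
$$S:=7C\ \cup\ \bigcup_{o=1}^6\{7e-o:e\in\Delta\setminus\Delta_o\}.$$
The seven parts of $S$ lie in different residue classes modulo $7$.

The set $C$ and the relations $\to_o$ on codes are automatic in base $4$, so $S$ is automatic. Each $e\in\Delta$ is a sum of at most six terms $\pm4^i$ with distinct exponents, and these exponents are at most $\log_4e+1$. This gives the bound on the number of elements.

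We need one more property:
$$\#h'-\#h\in\Delta_o\ \Longrightarrow\ h\to_oh'.\tag{2}$$
To prove it, suppose that $\#h'+\#g=\#g'+\#h$ with $g\to_og'$. These additions involve no carries in base $4$. So for each $i$, the multisets $\{h_i',g_i\}$ and $\{g_i',h_i\}$ are equal. Since $g_i\ne g_i'$, we get $h_i=g_i$ and $h_i'=g_i'$.

(2). *The formula.* Given a machine, use its states as propositional letters, and let $\mathit{mark}$ be their disjunction. Let $\mathit{step}$ be the union of the programs $s?;a^L;a^o;s'?$ over all transitions $(s,o,s')$. Note that $7\cdot\#(0,0,0)=147$. Let $\varphi$ be the conjunction of
$$[a^*]\bigwedge_{s\ne s'}\neg(s\land s'),\qquad[a^L]\neg\mathit{mark},\qquad[(a^7)^*;(a\cup a^2\cup\dots\cup a^6)]\neg\mathit{mark},$$
$$\langle a^{147}\rangle s_0,\qquad[a^*](s_0\to\langle\mathit{step};\mathit{step}^*\rangle s_0).$$

(3). *From a run to a model.* Represent a recurring run by triples $h^0=(0,0,0),h^1,\dots$, with $h^j\to_{o_j}h^{j+1}$. In $(\mathbb N,\mathrm{succ})$, make the $j$-th state of the run true at $7\cdot\#h^j$, and make no other letters true.

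These positions strictly increase and lie in $7C$. So the first four conjuncts hold at $0$. Moreover, $7(\#h^{j+1}-\#h^j)-o_j\in L$ by the definition of $S$. Hence $\mathit{step}$ joins consecutive marked positions, and the last conjunct holds too.

(4). *From a model to a run.* Suppose that $\varphi$ holds at $w$. The last two conjuncts give an infinite $a$-path from $w$ with marked positions $147=n_0<n_1<\cdots$. Each $n_{j+1}$ is reached from $n_j$ by the program of some transition, with operation $o_j$, and $s_0$ holds at infinitely many of these positions. By the first conjunct, the target state of each of these transitions is the source state of the next.

The second and third conjuncts give $n_j\in S\cap7\mathbb N=7C$. Write $n_j=7\cdot\#h^j$, so that $h^0=(0,0,0)$. The number $e:=\#h^{j+1}-\#h^j$ belongs to $\Delta$, and $7e-o_j\in L$. Therefore $e\in\Delta_{o_j}$, and (2) gives $h^j\to_{o_j}h^{j+1}$. So the machine has a recurring run. ∎

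The set of Theorem 5.3 has infinite height, by Theorem 4.1. We have not shown that infinite height always causes undecidability. It does not do so for all sets: the even numbers are regular and have infinite height.

**Open problem.** Characterize the automatic sets $L$ for which $\mathsf{PDL}+a^L$ is decidable. In particular, is the extension by the Thue–Morse set decidable?

## 6. Conclusion

**Summary.** $\mathsf{PDL}$ has decidable non-regular extensions over a single letter. It suffices that the excluded path lengths form an automatic set of finite height, as the powers of two and the Fibonacci numbers do. Under this condition, the stages of the substitution $q:=\langle a\rangle q$ have a summary that changes only boundedly often along a path. Elimination of types then converges in finitely many rounds. Relativizing the argument realizes every Turing degree, and dropping either hypothesis admits undecidable logics.

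**Further directions.** Our procedure gives no useful complexity bound, and the exact complexity for the complement of the powers of two remains to be found. It is also natural to ask whether decidability survives in the modal $\mu$-calculus. There a fixed point may unfold through infinitely many $a^L$-steps, so Lemma 4.2 is no longer available. Finally, one could restrict the stages of other substitutions from [1] in the same way, starting with $q:=\Box\Diamond q$, and ask which restrictions are decidable.
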